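# THE VACUUM OF FOURTH-RANK GRAVITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the empty space-times with a quartic line element $ds^4=G_{\mu\nu\lambda\rho}dx^\mu dx^\nu dx^\lambda dx^\rho$ when the curvature is that of the line element itself, with no auxiliary connection. In four dimensions, with definite or Lorentzian signature, we assume only that the Hessian of the quartic has no conical factor. This holds for every quartic close to the square of a metric and for every strongly convex quartic. A solution of the vacuum Einstein equation is then the square of an ordinary Einstein metric, or flat, or a pp-wave $q^2\pm\ell^4$ up to sign. No symmetry or metricity condition is assumed. For every rank and dimension above two, a vacuum metric with non-zero discriminant is flat. The last statement also holds for the Pfeifer–Wohlfarth equation. An explicit plane wave shows that the algebraic hypotheses cannot be dropped.

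> *"The investigation of this more general kind would require no really different principles, but would take considerable time..."*
>
> B. Riemann, 1854

## 1. Introduction

Riemann [1] noticed that the element of length need not be the square root of a quadratic form. One may equally take

$$ds^r=A(x,dx),\qquad A(x,y)=G_{\mu_1\cdots\mu_r}(x)\,y^{\mu_1}\cdots y^{\mu_r}.\tag{1.1}$$

Ordinary geometry is the *separable* case $A=q^{r/2}$, with $q$ quadratic. Can the gravitational equations explain why this is the case we observe?

Tapia, Marrakchi and Cataldo [2] gave an answer for $r=4$ in four dimensions, and their theory was pursued in [3]. Since the metricity condition $\nabla G=0$ is overdetermined, they introduced an independent connection and a Lagrangian quadratic in its Ricci tensor. Their vacuum equation is

$$R_{(\mu\nu}R_{\lambda\rho)}=\tfrac14\langle R^2\rangle\,G_{\mu\nu\lambda\rho}.\tag{1.2}$$

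From it they concluded that empty space is separable and is described by General Relativity. This argument requires $\langle R^2\rangle\neq0$. If the connection is Ricci-flat, as in the Schwarzschild solution, every regular $G$ solves their equations. Moreover, a connection independent of $G$ need not describe the geodesics of (1.1).

Those geodesics have their own tidal matrix, whose trace $\mathrm{Ric}(x,y)$ is the Ricci curvature of Finsler geometry. Two vacuum equations built from it are in use. The first is the Einstein equation

$$\mathrm{Ric}=\Lambda(x)\,A^{2/r},\tag{1.3}$$

proposed for gravitation, with $\Lambda=0$, by Rutz [4]. The second is the variational equation of Pfeifer and Wohlfarth [5,6], given in (2.7) below.

The closest earlier result is that of Yu and You [7]: a non-separable solution of (1.3) of the form (1.1) has $\Lambda=0$. It was extended to wider classes in [8], but it leaves the Ricci-flat solutions undetermined. Other rigidity results assume metricity and spherical symmetry [9], or a line element built from one quadratic and one linear form [10,11]. Pfeifer and Villaseñor [12] reduce the variational equation to $\mathrm{Ric}=0$ when its Landsberg term vanishes and the light cone is sufficiently regular.

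Here we solve the vacuum equations for general polynomials. The manifold is connected, of dimension $n\geq3$, and $r\geq3$. We call a metric *flat* if its components are constant in suitable local coordinates.

**Result I.** *Suppose that at a dense set of points one of the following holds:*

*(a) $A$ has non-zero discriminant, i.e., $\partial A/\partial y$ has no complex zero other than $y=0$;*

*(b) $A=q_1q_2$, where the quadratic forms are non-degenerate and $q_2^{-1}q_1$ has distinct eigenvalues.*

*Then, in any signature, every solution of (1.3) or of the Pfeifer–Wohlfarth equation is flat. For (1.3) the same holds when*

*(c) $n=4$, $r\geq4$, and the complex projective surface $A=0$ has only ordinary nodes.*

Curved vacua must therefore be sought among singular polynomials, and the separable ones are very singular. Put

$$H=\det\left(\frac{\partial^2A}{\partial y^\mu\partial y^\nu}\right).\tag{1.4}$$

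We call a non-constant form *conical* if, in suitable complex linear coordinates, it does not involve all the variables.

**Result II.** *Let $n=r=4$, let the signature be $(++++)$ or $(+---)$, and suppose that at no point $H$ has a conical factor. Then (1.3) holds if and only if one of the following holds on the whole manifold:*

*(i) $A=q^2$, with $q$ an Einstein metric;*

*(ii) $A$ is flat;*

*(iii) locally $A=\pm q^2\pm\ell^4$, where $q$ is a Ricci-flat Lorentzian metric and $\ell\neq0$ is a parallel null one-form.*

*In cases (ii) and (iii), $\Lambda=0$.*

The conclusion of [2] is thus obtained from the line element alone, including the case $\Lambda=0$ and with the exceptions listed. The metricity condition comes out as a consequence. That the pp-waves (iii) are solutions is known [13]; the new statement is that the list is complete.

The method is to continue the geodesic equation to complex velocities and study its poles. Divisibility arguments of this type are customary for metrics built from a quadratic and a linear form [10], where the denominators are explicit. In our case they are not, and we use the geometry of the Legendre map instead.

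Section 2 fixes the notation and Section 3 analyses the poles. Sections 4 and 5 prove Results I and II. Section 6 gives a solution outside their hypotheses, and Section 7 contains the conclusions. The Appendix derives some normal forms of quartic surfaces.

## 2. Mathematical Preliminaries. The Curvature of a Higher-Rank Metric

### 2.1. The Field Equations

The coefficients of $A$ are real and smooth. We write $\partial_\mu=\partial/\partial x^\mu$ and $\dot\partial_\mu=\partial/\partial y^\mu$. Lower indices on $A$, $N^\mu$, $V^\mu$ and $u$ denote $y$-derivatives, and $A''$ is the matrix $A_{\mu\nu}$, with inverse $A^{\mu\nu}$. The standard facts of this subsection can be found in [6,14].

The equations are imposed on an open set $\mathcal T$ of the tangent bundle, with non-empty connected fibres, on which $A>0$ and $H\neq0$. With $L=A^{2/r}$ and $g_{\mu\nu}=\frac12\dot\partial_\mu\dot\partial_\nu L$ we have

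$$g_{\mu\nu}=\frac{L}{rA}\Big(A_{\mu\nu}-\frac{r-2}{rA}A_\mu A_\nu\Big),\tag{2.1}$$

$$Lg^{\mu\nu}=rA\,A^{\mu\nu}+\frac{r-2}{r-1}y^\mu y^\nu,\qquad \det g=\Big(\frac L{rA}\Big)^n\frac H{r-1}.\tag{2.2}$$

By signature we mean that of $g$ on $\mathcal T$.

The geodesics are the solutions of the Euler–Lagrange equations of $A$. They read $\ddot x^\mu+2N^\mu=0$, where

$$2A_{\mu\nu}N^\nu=y^\lambda\partial_\lambda A_\mu-\partial_\mu A.\tag{2.3}$$

Thus $N^\mu$ is rational in $y$, of degree two, with denominator $H$. The flow is generated by $S=y^\mu\partial_\mu-2N^\mu\dot\partial_\mu$. It conserves $A$ and the Liouville volume $H\,d^nx\,d^ny$, so that

$$S(A)=0,\qquad S(\log H)=2N^\mu_\mu.\tag{2.4}$$

The tidal matrix and its trace are

$$R^\mu{}_\nu=2\partial_\nu N^\mu-S(N^\mu_\nu)-N^\mu_\lambda N^\lambda_\nu,\qquad \mathrm{Ric}=R^\mu{}_\mu.\tag{2.5}$$

The tidal matrix annihilates $y$ and is self-adjoint for $g$.

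For a covector $\theta_\mu(x,y)$ put

$$\theta_{\mu;\nu}=\partial_\nu\theta_\mu-N^\lambda_\nu\dot\partial_\lambda\theta_\mu-N^\lambda_{\mu\nu}\theta_\lambda,\qquad \theta_{\mu;0}=S(\theta_\mu)-N^\lambda_\mu\theta_\lambda.\tag{2.6}$$

Let $I_\mu=\frac12\dot\partial_\mu\log|\det g|$ and $J_\mu=I_{\mu;0}$. The Pfeifer–Wohlfarth equation, with the cosmological term of [11], is

$$Lg^{\mu\nu}E_{\mu\nu}-(n+2)\,\mathrm{Ric}=2\Lambda(x)L,\tag{2.7}$$

$$E_{\mu\nu}=\dot\partial_\mu\dot\partial_\nu\mathrm{Ric}+2J_{\mu;\nu}+2\dot\partial_\nu(J_{\mu;0}).\tag{2.8}$$

The left-hand sides of (1.3) and (2.7) are rational in $y$. If $\Lambda(x)\neq0$, then $L$ is rational, and $L^r=A^2$ shows that it is a quadratic form. Hence $\Lambda$ vanishes wherever $A$ is not separable; this is the argument of [7]. At such a point the left-hand side vanishes for all complex $y$.

### 2.2. The Metricity Condition

If $N^\mu$ has no poles, then $2N^\mu=\Gamma^\mu{}_{\nu\lambda}(x)y^\nu y^\lambda$ for a symmetric connection. Differentiating $S(A)=0$ in $y$ and using (2.3) gives $\partial_\mu A=N^\nu_\mu A_\nu$, that is,

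$$\nabla_\lambda G_{\mu_1\cdots\mu_r}=0.\tag{2.9}$$

Such metrics are said to be of Berwald type. Since $N^\mu_{\nu\lambda\rho}=0$ is a closed condition, it is enough to exclude poles for a dense set of $x$.

Let $\mathfrak h$ be the Lie algebra of complex matrices $X$ with $A_\mu(Xy)^\mu=0$. When (2.9) holds, the forms $A$ at different points are linearly equivalent and the curvature of $\Gamma$ takes values in $\mathfrak h$. The tidal matrix is then $z\mapsto R(z,y)y$. If this curvature vanishes, $A$ is flat.

### 2.3. Contracted Hypersurfaces and Regular Points

At fixed $x$, the Legendre map is $\phi(y)=(A_\mu)$. Let $u$ be an irreducible complex form and $D=\{u=0\}$. We call $D$ *contracted* if $\dim\phi(D)<n-1$. Equivalently, at a general point of $D$ the matrix $A''$ annihilates a non-zero tangent vector. In that case $u$ divides $H$.

Below we factorise polynomials and choose normal forms. These are finitely many semi-algebraic operations on the coefficients of $A$ and their first derivatives. The space of these coefficients has a finite partition into submanifolds on which all algebraic types are constant and all choices are smooth [15]. The preimages of the pieces are locally closed, so their boundaries are nowhere dense.

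We call the remaining points $x$ *regular*. They form a dense open set. Near a regular point the factors and normal forms are smooth in $x$, while multiplicities, pole orders and separability do not change.

## 3. The Poles of the Geodesic Equation

Let $x$ be a regular point at which $A$ is not separable. Suppose that $N$ has a pole on $D=\{u=0\}$:

$$N^\mu=u^{-p}V^\mu,\qquad p\geq1,\tag{3.1}$$

with $V$ finite and non-zero at a general point of $D$. Let $e$ be the multiplicity of $u$ in $H$, and put $\kappa=V^\mu u_\mu$. Multiplying (2.3) by $u^p$ gives

$$A_{\mu\nu}V^\nu=0\quad\text{on }D.\tag{3.2}$$

A derivative in $x$ or $y$ raises the order of a pole by at most one. The sign $\simeq$ means equality up to poles of lower order.

### 3.1. Transverse Poles

Suppose that $\kappa\not\equiv0$ on $D$. Then

$$N^\mu_\nu\simeq-p\,u^{-p-1}V^\mu u_\nu,\qquad N^\mu_{\nu\lambda}\simeq p(p+1)\,u^{-p-2}V^\mu u_\nu u_\lambda.\tag{3.3}$$

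The terms of (2.5) containing $x$-derivatives have order at most $p+2$. The other two give

$$\mathrm{Ric}\simeq[2p(p+1)-p^2]\,\kappa^2u^{-2p-2}=p(p+2)\,\kappa^2u^{-2p-2}.\tag{3.4}$$

This contradicts (1.3).

For the variational equation we first use (2.4). If $u$ divided $A$, then $S(\log A)$ would have a pole of order $p+1$. Hence $A\not\equiv0$ on $D$. The leading terms of the second identity in (2.4) are $-2e\kappa u^{-p-1}$ and $-2p\kappa u^{-p-1}$. Hence $e=p$.

It follows that $u^pA^{\mu\nu}$ is finite on $D$, where it is proportional to the adjugate of the singular matrix $A''$. It is therefore symmetric of rank at most one, and by (2.3) its image contains $V$. Thus

$$Lg^{\mu\nu}\simeq\omega\,u^{-p}V^\mu V^\nu,\qquad \omega\not\equiv0\ \text{on }D.\tag{3.5}$$

For any covector $\theta_\mu\simeq fu^{-k}u_\mu$, eqs. (2.6) and (3.3) give

$$\theta_{\mu;0}\simeq(2k+p)\,\kappa f\,u^{-k-p-1}u_\mu,\qquad \theta_{\mu;\nu}\simeq-p(k+p+1)\,\kappa f\,u^{-k-p-2}u_\mu u_\nu.\tag{3.6}$$

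By (2.2), $I_\mu\simeq\frac p2u^{-1}u_\mu$, and so $J_\mu\simeq\frac12p(p+2)\kappa u^{-p-2}u_\mu$. Put

$$W_{\mu\nu}=p(p+2)(2p+3)\,\kappa^2u^{-2p-4}u_\mu u_\nu.$$

The three terms of (2.8) are, to leading order, $2(p+1)W_{\mu\nu}$, $-pW_{\mu\nu}$ and $-(3p+4)W_{\mu\nu}$. The left-hand side of (2.7) therefore has the leading term

$$-2p(p+1)(p+2)(2p+3)\,\omega\,\kappa^4u^{-3p-4},\tag{3.7}$$

which does not vanish.

Both equations thus force $\kappa=0$ on $D$, so that $V$ is tangent to $D$. Together with (3.2), this shows that *in vacuum, poles occur only on contracted hypersurfaces.*

### 3.2. Tangent Poles

In the rest of this Section we assume (1.3). Write $\kappa=cu$. The terms of $\mathrm{Ric}$ containing $x$-derivatives now have order at most $p+1\leq2p$, and $N^\lambda\dot\partial_\lambda N^\mu_\mu$ has order at most $2p$. On the other hand,

$$N^\mu_\nu N^\nu_\mu=-2p\,u^{-2p-1}u_\mu V^\mu_\nu V^\nu+O(u^{-2p}).$$

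Differentiating $\kappa=cu$ along $V$ gives $u_\mu V^\mu_\nu V^\nu=-u_{\mu\nu}V^\mu V^\nu$ on $D$. Hence $\mathrm{Ric}=0$ implies

$$u_{\mu\nu}V^\mu V^\nu=0\quad\text{on }D.\tag{3.8}$$

### 3.3. Four Dimensions

Let $n=4$. We use two classical facts [16]. The general fibre of the Gauss map of a complex projective variety is linear. A surface with degenerate Gauss map is a plane, a cone, or the tangent surface of a non-planar curve, along which it has a cuspidal edge.

Suppose first that $u$ is a simple factor of $A$. On $D$ the map $\phi$ is proportional to the Gauss map. Since $D$ is contracted, it is one of the surfaces just listed.

Suppose next that $A\not\equiv0$ on $D$. We claim that one of the following holds, with $\ell\neq0$ linear and $B$ a form:

$$A=\ell^r+u^2B;\tag{3.9a}$$

$$A=\ell^r+uB,\quad\text{with }u\text{ linear};\tag{3.9b}$$

$$\phi(y+tv)=\phi(y)\ \text{ and }\ y+tv\in D\quad\text{for all }t\text{ and general }y\in D,\ \text{where }v=V(y).\tag{3.9c}$$

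The closure $Z$ of $\phi(D)$ is an irreducible cone of dimension one or two. If it is a line $\mathbb C\ell$, Euler's identity gives $dA=rA\,d\ell/\ell$ at general points of $D$. Then $A/\ell^r$ is critical along $D$, hence constant there to second order. After rescaling $\ell$ this is (3.9a).

If $\dim Z=2$, the general fibres of $\phi|_D$ are integral curves $y(t)$ of $V$. If they are straight we have (3.9c). Suppose that they are not.

Let $\Pi$ be the annihilator of the tangent space $A''(T_yD)$ of $Z$ at $\phi(y)$. It is two-dimensional and independent of $t$. By (3.2), $y'\in\Pi$, and therefore $y''\in\Pi$. Differentiating $u(y(t))=0$ twice and using (3.8) gives $y''\in T_yD$. Thus $\Pi=\langle y',y''\rangle\subset T_yD$. Also $y\notin\Pi$, because $\phi(y)$ is tangent to $Z$ and $y^\mu A_\mu\neq0$.

Hence $T_yD=\Pi\oplus\mathbb Cy$. This space is constant along the curve and is spanned by it. By the linearity of Gauss fibres, $D$ is this hyperplane. The Hessian of $A|_D$ annihilates $\Pi$, so it has rank one. The gradient of $A|_D$ then takes values in a line, and $A|_D=\ell^r$. This is (3.9b), and the claim is proved.

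## 4. The Generic Vacuum

We now prove Result I. By Section 2.2 it is enough to show, in each case, that there are no poles and that $\mathfrak h=0$.

### 4.1. Non-Zero Discriminant

The homogeneous map $\phi$ vanishes only at the origin, so it is finite and contracts nothing. There are no poles by Section 3.1.

The vanishing of $\mathfrak h$ is classical [17]. The $A_\mu$ form a regular sequence, so in a relation $A_\mu(Xy)^\mu=0$ the coefficients belong to the ideal of the $A_\mu$. That ideal contains no non-zero linear form, and hence $X=0$.

### 4.2. Two Light Cones

In complex coordinates $q_2=\sum y_i^2$ and $q_1=\sum a_iy_i^2$, with the $a_i$ distinct and non-zero. The two components of $A=0$ are non-degenerate quadrics and are not contracted.

Suppose that $\phi$ has a constant value $2k$ along a curve on which $A\neq0$. Since $(r-1)\,dA=y^\mu dA_\mu$, the function $A$ is constant on the curve. With $\lambda=q_1/q_2$ we have

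$$k_i=q_2(\lambda+a_i)\,y_i.\tag{4.1}$$

If $\lambda$ varies, the relation $q_1=\lambda q_2$ becomes the identity

$$\sum_ik_i^2\,\frac{a_i-\lambda}{(a_i+\lambda)^2}=0.\tag{4.2}$$

Its double poles give $k=0$, contradicting $A\neq0$. If $\lambda$ is constant, so is $q_2$, because $A=\lambda q_2^2$. By (4.1) all the $y_i$ but at most one are constant, and then so is the last. There is thus no such curve, and no pole.

An element of $\mathfrak h$ rescales $q_1$ and $q_2$ with opposite weights. Each weight equals $2\,\mathrm{tr}X/n$, so both vanish. Then $X$ is antisymmetric and commutes with $\mathrm{diag}(a_i)$. Hence $X=0$.

### 4.3. Nodal Surfaces

A nodal surface of degree $r\geq4$ is irreducible, and it is neither a cone nor a tangent surface. By Section 3.3, a pole would require one of the cases (3.9).

Each of them produces a singular point with $\operatorname{rank}A''\leq2$. In (3.9a) take a point with $\ell=u=0$, and in (3.9b) a point with $\ell=u=B=0$. In (3.9c) the two highest powers of $t$ give $\phi(v)=0$ and $A''(v)y=0$, so $A''(v)$ annihilates both $v$ and $y$. At a node the rank is three. Hence there is no pole.

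If $\mathfrak h\neq0$, the orbits of a one-dimensional linear algebraic group cover the surface by rational curves. This is impossible, because the resolution of a nodal surface of degree at least four carries a non-zero holomorphic two-form. Result I is proved.

### 4.4. Comments

Case (b) is the generic birefringent geometry with two metric light cones. Case (c) includes the sixteen-nodal Kummer quartics which appear in the electrodynamics of linear media [18]. Taken as line elements, none of these admits a curved solution of (1.3).

## 5. The Quartic Vacuum in Four Dimensions

We now assume the hypotheses of Result II. By (2.1), the signature hypothesis implies that at points of $\mathcal T$ the matrix $A''$ is definite on the real hyperplane $\ker dA$. The Hessian hypothesis implies that no conical hypersurface is contracted.

### 5.1. Algebraic Consequences of the Hypotheses

**(a)** *$A$ has no conical factor.*

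On such a factor $\phi$ is proportional to a degenerate Gauss map, or zero. The factor would therefore be contracted.

**(b)** *$\mathfrak h$ contains no real $X\neq0$ with $X^2=0$.*

Otherwise $A(y+tXy)=A(y)$, so $Xy$ lies in $\ker dA$ and is null for $A''$. Then $Xy=0$ on an open set.

**(c)** *$A$ is not equivalent to a multiple of the discriminant of binary cubics,*

$$\Delta=b^2c^2-4ac^3-4b^3d-27a^2d^2+18abcd.\tag{5.1}$$

Otherwise its singular curve is a real twisted cubic. Having odd degree, this curve has real points, so $A$ is a multiple of $\Delta$ in real coordinates. Every real cubic with $\Delta\neq0$ is equivalent to $(a,b,c,d)=(1,0,\pm1,0)$. There the directions $b,d$ lie in $\ker d\Delta$, and the second variation $b^2\pm18bd-27d^2$ is indefinite.

**(d)** *Suppose that*

$$A=q^2+P(\ell_1,\ell_2),\tag{5.2}$$

*with $q$ quadratic and $\ell_1,\ell_2$ independent linear forms. Then $q$ is non-degenerate. Suppose in addition that $q$ vanishes on $K=\{\ell_1=\ell_2=0\}$, or that $\dim\mathfrak h\geq2$ and $\mathfrak h$ contains a non-zero nilpotent matrix. Then $P$ is a fourth power, possibly zero.*

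On $q=0$ the map $\phi$ takes values in $\langle\ell_1,\ell_2\rangle$. Each component of $q=0$ is thus contracted, so $q$ is non-degenerate and divides $H$. The flow of any $X\in\mathfrak h$ rescales $H$, and therefore each of its irreducible factors. Hence $Xq=\lambda q$ and $2\lambda q^2=-XP$. The right-hand side vanishes to third order on $K$, which forces $\lambda=0$. So $X$ preserves $q$ and $P$ separately.

Suppose that $P$ is not a fourth power. We may take $\ell_1,\ell_2$ to be two of its factors, and then $X\ell_a=\lambda_a\ell_a$. The elements with $\lambda_1=\lambda_2=0$ are the multiples of

$$X_0y=k_1\langle k_2,y\rangle-k_2\langle k_1,y\rangle,\tag{5.3}$$

where $k_1,k_2$ span $K$ and the brackets refer to $q$. All nilpotent elements are among them.

If $q|_K=0$, then $X_0^2=0$ and the nilpotent elements form exactly the line $\mathbb CX_0$. This line is real because $A$ is real, contradicting (b). Hence $q|_K\neq0$.

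If $\dim\mathfrak h\geq2$, some $X$ has $(\lambda_1,\lambda_2)\neq(0,0)$. A monomial of $P$ gives $j\lambda_1+(4-j)\lambda_2=0$ with $1\leq j\leq3$, so both eigenvalues are non-zero. Both $\ell_a$ are then null, and they are not orthogonal because $q|_K\neq0$. Thus $q|_K$ is non-degenerate and $X_0$ is not nilpotent. This proves (d).

We call $A$ *special* if, over the complex numbers,

$$A=q^2+\ell^4,\qquad\ell\neq0.\tag{5.4}$$

The two summands are unique. Indeed, $q^2-q'^2=\ell'^4-\ell^4\neq0$ would make $q\pm q'$ polynomials in $\ell,\ell'$, and $q$ would be degenerate. In particular $q^2$ and $\ell^4$ are real, so $q$ and $\ell$ are real up to roots of unity.

### 5.2. The Location of the Poles

Let $D$ be a pole at a regular point where $A$ is not separable. We show that *$A$ is special and $D=\{q=0\}$.*

By (a), $A$ has no multiple factor. If $D\subset\{A=0\}$, then by Section 3.3 it is the tangent surface of a non-planar curve. A general plane section has a cuspidal branch where it meets this curve. Hence $dA=0$ and $\operatorname{rank}A''\leq1$ along it. The Appendix gives $A\propto\Delta$, contradicting (c).

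We are left with (3.9). Case (3.9b) is excluded because $u$ is not conical. In case (3.9a), $u$ must be a quadric and $B$ a non-zero constant, which is our assertion.

Consider (3.9c). Write $[abc]$ for the covector $G_{\mu\nu\lambda\rho}a^\nu b^\lambda c^\rho$. Then

$$[vvv]=[vvy]=[vyy]=0.\tag{5.5}$$

The direction of $v$ is a singular point of the surface $A=0$. It is not constant, since $D$ is not a cone. It therefore traces an irreducible curve $C$. Denote derivatives along $C$ by primes, so that

$$[vvv']=0,\qquad 2[vv'v']+[vvv'']=0.\tag{5.6}$$

Suppose that $A''(v)$ has rank two at a general point of $C$. Its kernel is then $\langle v,v'\rangle$, so $y=\alpha v+\beta v'$, with $\beta\neq0$ because $A(y)\neq0$. Now (5.5) gives $[vv'v']=0$, and (5.6) gives $v''\in\langle v,v'\rangle$. Thus $C$ is a line containing $y$, contradicting $A(y)\neq0$.

The rank is therefore at most one, and the Appendix applies. The twisted cubic is excluded by (c). Two possibilities remain.

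*The conic.* Here $A=q^2+\ell^3\tilde\ell$ and $C=\{q=\ell=0\}$. The equation $[vvy]=0$ gives $dq_v(y)=0$, so $q$ and $\ell$ are constant along $y+tv$. The coefficient of $t$ in $\phi(y+tv)$ gives

$$2q(y)\,dq_v+3\ell(y)^2\,\tilde\ell(v)\,d\ell=0.\tag{5.7}$$

The two covectors are independent. Hence $q(y)=0$ and, since $A(y)\neq0$, also $\tilde\ell(v)=0$. As $C$ spans the plane $\ell=0$, we obtain $\tilde\ell\propto\ell$, as required.

*The line.* We use the form (A.3). Suppose that $Q=f(z)w_1^2$. If $f=0$, then $H$ depends only on $w$. If $f\neq0$, then $[vvy]=0$ gives $D=\{w_1=0\}$. Both are excluded, so $Q=(z\cdot w)^2$.

Put $v=(\zeta,0)$ and $y=(z,w)$, where $w\neq0$ because $A(y)\neq0$. The constancy of $A$ along $y+tv$ gives $\zeta\cdot w=0$ and $\zeta\cdot B(w)=0$. Since $\zeta$ is general, $w_2B_1=w_1B_2$, so $B_a=\beta(w)w_a$ with $\beta$ quadratic. Completing the square gives (5.2) with $q=z\cdot w+\beta/2$, which vanishes on $K=\{w=0\}$. By (d), $A$ is special. The coefficient of $t$ in $\phi(y+tv)$ is $2q(y)\,dq_v$, so again $q(y)=0$.

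### 5.3. The Metricity Condition

Suppose that there is a pole at a regular point. There, and nearby, $A$ is not separable, since a separable metric has the geodesics of $q$. By Section 5.2 we have (5.4) in a neighbourhood, with $q$ and $\ell$ smooth, and the only pole is $q=0$.

In this subsection $\nabla$, the brackets and the position of indices refer to $q$. Let $a$ be the covariant acceleration of a geodesic of $A$. It has the same poles as $N$. Put

$$(Fy)_\mu=y^\nu(\nabla_\nu\ell_\mu-\nabla_\mu\ell_\nu),\qquad \rho=y^\mu y^\nu\nabla_\mu\ell_\nu,$$

$$f=\ell(Fy),\qquad\sigma=\ell^\mu\ell_\mu,\qquad m=\ell(a)+\rho.$$

The Euler–Lagrange equations are

$$q\,a_\mu+2\langle y,a\rangle y_\mu+3\ell^2m\,\ell_\mu+\ell^3(Fy)_\mu=0.\tag{5.8}$$

Contraction with $y^\mu$ gives $q\langle y,a\rangle=-\ell^3m$. Contraction with $\ell^\mu$ then gives

$$(q^2+3\sigma q\ell^2-2\ell^4)\,m=q\,(q\rho-\ell^3f).\tag{5.9}$$

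The quartic on the left is prime to $q$, and $m$ has no pole other than $q=0$. Hence $q\rho-\ell^3f$ is a multiple of this quartic by a function $c(x)$. Reducing modulo $q$ we find

$$f=2c\,\ell,\qquad \rho=c\,(q+3\sigma\ell^2).\tag{5.10}$$

Since $F$ is antisymmetric, $f$ vanishes on the vector $\ell^\mu$, so $c\sigma=0$. On the open set where $c\neq0$ we then have $\sigma=0$, whence

$$\ell^\mu\nabla_\nu\ell_\mu=0,\qquad \nabla_\mu\ell_\nu+\nabla_\nu\ell_\mu=2c\,q_{\mu\nu}.$$

These give $f=-2c\ell$, contradicting (5.10). Therefore $c=0$, so $f=\rho=m=0$ and

$$a=-\frac{\ell^3}{q}\,Fy.\tag{5.11}$$

Condition (3.8) now says that $q$ divides $q(Fy)$, so $F^2$ is a multiple of the identity. Since $f=0$, the matrix $F$ is singular, and hence $F^2=0$. Moreover $F$ preserves $q$ and $\ell$, and it is a multiple of a real matrix. By (b), $F=0$, and there is no pole after all.

We conclude that *the vacuum equation implies the metricity condition (2.9) on the whole manifold.* In particular the algebraic type of $A$ is the same at all points.

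### 5.4. The Curvature

If $A=q^2$, then (1.3) is the Einstein equation for $q$. This is case (i). In all other cases $\mathrm{Ric}=0$.

Suppose that $A$ is special. By uniqueness of the summands, locally $A=\pm q^2\pm\ell^4$ with $q,\ell$ real and parallel. So $\Gamma$ is the Levi-Civita connection of $q$. If $\ell$ is not null, the space is locally the product of a line and a Ricci-flat three-manifold, and it is flat.

If $\ell$ is null, $q$ is not definite. Nor can it have signature $(2,2)$, for then $\ell$ lies in a real totally null plane $\langle\ell,k\rangle$, and the antisymmetric matrix $\ell\wedge k$ violates (b). Thus $q$ is Lorentzian, and we have case (iii).

Suppose finally that $A$ is neither separable nor special. We show that it is flat, by considering three cases.

*First case: $\dim\mathfrak h\leq1$.* The tidal matrix has its image in $\mathfrak hy$, so its rank is at most one. It is traceless, and it is self-adjoint on the definite hyperplane $\ker dA$. Hence it vanishes on $\mathcal T$. Thus $R(z,y)y=0$ identically, and the first Bianchi identity gives $R=0$.

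*Second case: $\mathfrak h$ contains no non-zero nilpotent matrix.* Since $\mathfrak h$ is the Lie algebra of an algebraic group, it is then diagonal in some complex coframe $\theta^i$ [19]. Let $\Omega_i$ be the diagonal curvature forms. The Bianchi identity $\Omega_i\wedge\theta^i=0$ gives

$$\Omega_i=\sum_{j\neq i}a_{ij}\,\theta^i\wedge\theta^j,\qquad \mathrm{Ric}=\sum_{i\neq j}a_{ij}\,y^iy^j.\tag{5.12}$$

Hence $a_{ij}=-a_{ji}$. Each monomial $\prod(y^i)^{k_i}$ of $A$ imposes $\sum k_i\Omega_i=0$, that is, $(k_i+k_j)a_{ij}=0$. Every variable occurs in $A$, so all the $a_{ij}$ vanish.

*Third case: $\dim\mathfrak h\geq2$ and $\mathfrak h$ contains a nilpotent $X\neq0$.* We show that this does not occur. The invariants of $X$ are the leading coefficients of covariants of binary forms, for which see [20].

If $X$ has Jordan type $(2,1,1)$, then $A$ is conical, which is excluded.

If the type is $(2,2)$ or $(3,1)$, the invariants are generated by two linear forms and one quadratic form $\delta$. Thus

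$$A=c\,\delta^2+\delta\,\beta(\ell_1,\ell_2)+P(\ell_1,\ell_2).\tag{5.13}$$

If $c=0$, a hyperplane contained in $\beta=0$ is mapped by $\phi$ into $\langle\ell_1,\ell_2\rangle$. It is then contracted, which is excluded. If $c\neq0$, we complete the square, and (d) shows that $A$ is separable or special.

It remains to suppose that every non-zero nilpotent element has type $(4)$. Take a Borel subalgebra of $\mathfrak h$ containing $X$, in upper triangular form. Its dimension is at least two. Its nilpotent part is $\mathbb CX$, for otherwise a non-zero combination would have vanishing $(1,2)$ entry and would not have type $(4)$.

There is therefore a semisimple $T\neq0$ in $\mathfrak h$ with $[T,X]=cX$. If $c=0$, then $T$ is scalar and cannot annihilate $A$. So $c\neq0$ and, up to scale and the addition of a scalar, $T$ is the Cartan element of an $\mathfrak{sl}_2$ containing $X$ and acting irreducibly. Hence $A$ is a highest weight vector in

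$$S^4(S^3)=S^{12}\oplus S^8\oplus S^6\oplus S^4\oplus S^0,\tag{5.14}$$

where $S^k$ denotes binary forms of degree $k$. These vectors are $\ell^4$, $\ell^2\delta$, $\ell\tau$, $\delta^2$ and $\Delta$. Here $\ell,\delta,\tau$ are the leading coefficients of the binary cubic, its Hessian and its cubic covariant, and $\delta$ has rank three. The first four are excluded by (a), and the last by (c).

Conversely, in case (ii) the curvature vanishes, and in cases (i) and (iii) the geodesics are those of $q$. All three therefore solve (1.3). Result II is proved.

### 5.5. Comments

*Metrics close to General Relativity.* The forms of degree eight with a conical factor make up a closed set, since their projective classes are the images of finitely many projective varieties under multiplication. For $A=q^2$ one has $H\propto q^4$, which lies outside this set. The Hessian hypothesis therefore holds on a dense open set containing all non-degenerate separable quartics, however singular the nearby quartics may be.

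In case (iii) the image of the tidal matrix is orthogonal to $y$ and $\ell$, so its rank is at most two. For the Schwarzschild metric and a static observer the rank is three. Consequently, *on a relatively compact connected region of the Schwarzschild exterior, every quartic solution of (1.3) sufficiently $C^2$-close to the square of the Schwarzschild metric is separable.* The perturbation need not be static or spherically symmetric.

*Strongly convex metrics.* These have $A>0$ and $g$ positive definite for all real $y\neq0$, so $H$ has no non-zero real root. A conical form $u$, independent of the direction $v$, always has one. This is clear if $v$ is proportional to a real vector. Otherwise take a real $w\notin\langle v,\bar v\rangle$. Either the polynomial

$$t\mapsto u(w+t\bar v)=u(w+t\bar v+\bar tv)$$

has a root, or it is constant and $u(v+\bar v)=u(\bar v)=0$. The Hessian hypothesis is thus automatic. Case (iii) cannot occur, since there $A$ vanishes on $\ell^\mu$. Hence *every strongly convex quartic Einstein metric on a connected four-manifold is Riemannian or flat.*

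## 6. A Vacuum without Metricity

In coordinates $(s,v,x^1,x^2)$ consider

$$A=\dot s^3\dot v-h_1(s)^6(\dot x^1)^4-h_2(s)^6(\dot x^2)^4,\qquad h_a>0.\tag{6.1}$$

Where $A$, $\dot s$, $\dot x^1$ and $\dot x^2$ are positive, the signature is $(+---)$. The conservation of $A$, $\dot s$ and $h_a^2\dot x^a$ gives

$$N^s=0,\qquad N^a=\frac{h_a'}{h_a}\,\dot s\,\dot x^a,\qquad N^v=\sum_ah_a^5h_a'\,\frac{(\dot x^a)^4}{\dot s^2}.\tag{6.2}$$

By (2.5), the diagonal entries of the tidal matrix are

$$R^s{}_s=R^v{}_v=0,\qquad R^a{}_a=-\frac{h_a''}{h_a}\,\dot s^2\quad\text{(no sum)}.\tag{6.3}$$

Take $h_1=\cos s$ and $h_2=\cosh s$, with $|s|<\pi/2$. The metric is Ricci-flat and curved. Since $N^v$ has a pole, it admits no symmetric connection satisfying (2.9).

Here $H\propto\dot s^4(\dot x^1\dot x^2)^2$, and the surface $A=0$ has exactly one singular point, a triple point. So the Hessian hypothesis cannot be removed from Result II, and nodes cannot be replaced by arbitrary isolated singularities in Result I.

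## 7. Conclusions

The vacuum equations restrict a polynomial line element through their behaviour at complex velocities. A generic metric of rank greater than two cannot be curved in vacuum, for either field equation. For the Einstein equation in four dimensions, and throughout a neighbourhood of the separable quartics, the curved vacua are those of General Relativity together with one family of pp-waves. The recovery of ordinary geometry in empty space, proposed in [2], thus needs neither an independent connection nor a non-zero cosmological term.

We have proved Result II only for (1.3), since we have no analogue of (3.8) for the variational equation. We have not classified the solutions whose Hessian has a conical factor, beyond those covered by Result I. The coupling to matter, and with it the cosmological model of [2], lies outside this work.

## Appendix. Quartic Surfaces with a Degenerate Singular Curve

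Let $A$ be a complex quartic in four variables which is not a square and has no conical factor. Let $C$ be an irreducible projective curve on which $dA=0$ and $\operatorname{rank}A''\leq1$.

A general plane section of $A=0$ has at least $\deg C$ singular points which are not nodes. This section is either an irreducible quartic, with at most three singular points, or two distinct smooth conics, with at most two tangencies. Hence $\deg C\leq3$. If $C$ were a plane cubic, the restriction of $A$ to its plane would be divisible by a sextic. It would then vanish, and $A$ would have a linear factor. Three cases remain.

### A.1. The Twisted Cubic

Put $v_a=(1,a,a^2,a^3)$. Since $C$ is singular,

$$A(sv_a+tv_b)=6s^2t^2\,G(v_a,v_a,v_b,v_b).\tag{A.1}$$

The chords of $C$ fill a dense set, so the last factor determines $A$. For fixed $a$, the form $G(v_a,v_a,\cdot,\cdot)$ is the square of a linear form vanishing on $v_a$ and $v_a'$. The last factor is therefore $(a-b)^4\psi(a,b)$, where $\psi$ is symmetric, of degree at most two in each variable, and a square in $b$ for each $a$.

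By unique factorisation and symmetry, $\psi=\chi^2$, with $\chi$ of degree at most one in each variable and either symmetric or antisymmetric. The symmetric $\chi$ correspond bijectively to the quadrics $q$ containing $C$, through $q(v_a,v_b)=(a-b)^2\chi$, since both spaces have dimension three. They give $A\propto q^2$, which is excluded.

Thus $\chi\propto a-b$, and $A$ is unique up to scale. The tangent surface $\Delta=0$ has the required properties, so $A\propto\Delta$.

### A.2. The Conic

Let $C=\{\ell=q=0\}$. The restriction of $A$ to $\ell=0$ is $cq^2$, with $c\neq0$ because $A$ has no linear factor. The cubic $(A-cq^2)/\ell$ vanishes on $C$, so it lies in the ideal $(q,\ell)$. Completing the square gives $A=q^2+\ell^2q_1$.

On $C$ the Hessian is $2\,dq^2+2q_1\,d\ell^2$, with $dq$ and $d\ell$ independent. The rank condition forces $q_1\in(q,\ell)$. Completing the square again,

$$A=q^2+\ell^3\tilde\ell,\tag{A.2}$$

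with $\tilde\ell$ linear.

### A.3. The Line

Choose coordinates $(z_1,z_2,w_1,w_2)$ with $C=\{w=0\}$. Then

$$A=Q(z,w)+z_1B_1(w)+z_2B_2(w)+P(w),\tag{A.3}$$

where $Q$ has bidegree $(2,2)$, the $B_a$ are cubic and $P$ is quartic. The rank condition says that $Q$ is a square in $w$ for each $z$. By unique factorisation, after linear changes of $z$ and $w$, either $Q=(z\cdot w)^2$ or $Q=f(z)w_1^2$, with $f$ possibly zero.
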